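\documentclass[aps,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{{\cal M}}
\begin{document}
\title{Gravitational Higgs Mechanism and the Thin Limits of Smooth Domain Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the gravitational Higgs mechanism for smooth domain walls between two
AdS vacua in $D\geq4$ Einstein gravity with one scalar field. Contrary to the
original analysis, non-conformal localized matter couples consistently to such
walls. We compute the exchange amplitude for an arbitrary superpotential $W$, and
show that its scalar part is the response of a Krein string built from $W$. In
five dimensions the scalar force is a superposition of Yukawa forces whose total
strength is exactly $1/3$ of Newton's. We then find all $\delta$-function-like
limits. The metric tends to the Randall-Sundrum one if and only if $1/W_\phi^2$,
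as a function of $W$, tends to zero locally in $L^1$. The amplitude does so if and
only if the convergence also holds in $L^2$. Every probability distribution of
scalar masses occurs as a limit, and a quintic superpotential can already leave a
scalar of any prescribed mass. Finally, in five dimensions we give the optimal
lower bound on the mean inverse square scalar mass in terms of the Planck mass and
the AdS radius.
\end{abstract}
\maketitle

\section{Introduction}

Brane World models can reproduce four-dimensional gravity with a non-compact extra
dimension, provided that warping makes its volume finite \cite{Gog,RS}. The
Randall-Sundrum (RS) model does this with a $\delta$-function-like brane, whose
linearized gravity is known in closed form \cite{GT}. Such a brane is usually
regarded as an idealization of a smooth domain wall made of a scalar field
\cite{RuSh,DFGK}.

A smooth wall gives rise to a gravitational Higgs mechanism, which was studied by
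Kakushadze and Langfelder \cite{KL}. They concluded that no scalar mode survives,
that only conformal matter can be coupled to the wall, and that the thin wall limit
is therefore discontinuous. The first conclusion is known to fail, as there is a
continuum of scalar modes \cite{DFGK,Gio,KKS}. The force between sources of the
scalar field was computed approximately, for thin walls of fixed shape, in
\cite{STZ,Vecchi}. In stabilized two-brane models a scalar tower is known to
compensate for brane bending and to obey sum rules \cite{TM,dGV}. As to the
background, its thin limit is the RS metric under mild assumptions \cite{thin},
even for double walls \cite{MPS}. To our knowledge it has not been determined when
the gravitational \emph{force} on a wall has the RS limit, or what other limits it
can have.

In this paper we answer both questions. We first solve the linearized equations of
\cite{KL} with an arbitrary conserved source, for any superpotential and without a
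reflection symmetry. The scalar sector turns out to be a string in the sense of
Krein. It adds to the amplitude a positive superposition of massive scalar
exchanges, described by a probability measure $\sigma$ on the masses.

We then consider arbitrary families of walls whose metrics tend to the RS metric.
Their spin-2 propagators always converge to the RS one. For the full amplitude we
obtain a necessary and sufficient condition, Eq.~(\ref{L2}). It holds for the limit
taken in \cite{KL}, which is therefore continuous. In general, however, it fails,
and we show that \emph{every} probability measure $\sigma$ arises as a limit. For
symmetric walls we also identify the data that fix the limit. Thus the geometry of
a thin brane does not determine the force between non-conformal sources on it.

Finally, we show that in five dimensions a wall cannot raise the Planck mass above
its RS value without making its scalars light. The optimal form of this statement
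is Eq.~(\ref{bound}). Upper bounds on the lightest scalar mass in terms of the
first Kaluza-Klein graviton mass were recently obtained in \cite{MV,BBH,DMQS}. They
are empty for the walls considered here, whose spectra have no gap, so we bound a
moment of $\sigma$ instead.

\section{Scalar Modes in Domain Wall Backgrounds}

Let $n\equiv D-2\geq2$. In the conventions of \cite{KL} the action is
\begin{equation}
 M_P^n\int d^Dx\sqrt{-G}\left[R-{4\over n}(\nabla\phi)^2-V\right],\qquad
 V=W_\phi^2-{4(n+1)\over n^2}W^2 .
\end{equation}
The background metric is $ds^2=e^{2A}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)$. A prime
denotes $d/dz$, and the proper distance $y$ is defined by $dy=e^Adz$. The wall solves
\begin{equation}
 \phi_y=\alpha W_\phi,\qquad A_y=\beta W,\qquad
 \alpha\equiv{\sqrt n\over2},\qquad \beta\equiv-{2\over n^{3/2}} .
\end{equation}
We assume that $W$ is smooth, and that $\phi$ runs between two consecutive critical
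points $\phi_-<\phi_+$ of $W$, with $W(\phi_-)<0<W(\phi_+)$. Then $y$ and $z$ range
over the whole real line. We set $y=z=A=0$ at the center of the wall, where $W=0$.

It is convenient to introduce
\begin{equation}
 u\equiv e^{-A},\qquad s\equiv u'=-\beta W,\qquad \Omega(s)\equiv{W_\phi^2\over n},
 \qquad U\equiv (A')^2-A'' .
\end{equation}
The variable $s$ increases from $-k_-$ to $k_+$, where $k_\pm$ are the inverse AdS
radii. The background equations give
\begin{gather}
 s_y=\Omega,\qquad (\ln u)_y=s,\qquad
 U={s'\over u}={\Omega\over u^2}={4(\phi')^2\over n^2}>0,\label{bg1}\\
 Ve^{2A}=nU-n(n+1)(A')^2,\qquad V_\phi e^{2A}={8\over n}(\phi''+nA'\phi').\label{bg2}
\end{gather}
Conversely, let $\Omega$ be smooth on $[-k_-,k_+]$ and positive inside, with simple
zeros at the ends. Then $d\phi=n\,ds/(2\sqrt\Omega)$ defines a smooth superpotential
with non-degenerate vacua. We can therefore specify a wall by giving $\Omega$.

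\begin{center}{\em Two Examples}\end{center}

Let $v\equiv\zeta\phi$. The cubic superpotential $W=\xi(v-v^3/3)$ of \cite{KL} has
$k_\pm=k=2|\beta|\xi/3$ and $v=\tanh(m_*y)$, where $m_*\equiv\alpha\xi\zeta^2$. Here
\begin{equation}\label{cubic}
 s={3k\over2}\left(v-{v^3\over3}\right),\qquad \Omega={3km_*\over2}(1-v^2)^2 .
\end{equation}
Our second example is the quintic $W=\xi[\eta^2v+(1-\eta^2)v^3/3-v^5/5]$, which for
small $\eta$ describes a double wall. Define
\begin{equation}
 P\equiv(1-v^2)(v^2+\eta^2),\qquad w_1\equiv{2\over15}+{2\eta^2\over3},\qquad
 {1\over d}\equiv\alpha\xi\zeta^2 .
\end{equation}
Then $k_\pm=k=|\beta|\xi w_1$, and
\begin{equation}\label{quintic}
 {ds\over dv}={kP\over w_1},\qquad \Omega={kP^2\over w_1d} .
\end{equation}

\subsection{The Graviscalar and Its Norm}

Write the perturbed metric as $e^{2A}(\eta_{MN}+\widetilde h_{MN})$, with
$H_{\mu\nu}\equiv\widetilde h_{\mu\nu}$ and $\rho\equiv\widetilde h_{zz}$. As in
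\cite{KL}, we gauge away $\widetilde h_{\mu z}$ and the fluctuation of $\phi$. We
also place a tensionless probe brane at $z=0$. It carries a conserved
energy-momentum tensor $T_{\mu\nu}$ with trace $T$, and has no direct coupling to
$\phi$. With $H\equiv H_\mu{}^\mu$ and $C_\nu\equiv\partial^\mu H_{\mu\nu}$, the
linearized equations are \cite{KL}
\begin{gather}
 \Box H_{\mu\nu}+\partial_\mu\partial_\nu H-\partial_\mu C_\nu-\partial_\nu C_\mu
 -\eta_{\mu\nu}(\Box H-\partial\cdot C)
 +(\partial_z^2+nA'\partial_z)(H_{\mu\nu}-\eta_{\mu\nu}H)\nonumber\\
 {}+\partial_\mu\partial_\nu\rho
 -\eta_{\mu\nu}\left(\Box\rho-nA'\rho'+Ve^{2A}\rho\right)
 =-M_P^{-n}T_{\mu\nu}\delta(z),\label{E1}\\
 (C_\nu-\partial_\nu H)'+nA'\partial_\nu\rho=0,\label{E2}\\
 \Box H-\partial\cdot C+nA'H'+Ve^{2A}\rho=0,\label{E3}\\
 \phi'(\rho'-H')+{n\over4}V_\phi e^{2A}\rho=0.\label{E4}
\end{gather}

Let us Fourier transform in $x^\mu$, take $p^2>0$, and set
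$\theta_{\mu\nu}\equiv\eta_{\mu\nu}-p_\mu p_\nu/p^2$. By (\ref{E2}) the transverse
vector part of $H_{\mu\nu}$ is independent of $z$, so it is pure gauge. We can thus
write
\begin{equation}
 H_{\mu\nu}=h_{\mu\nu}+\psi\,\theta_{\mu\nu}+\chi\,{p_\mu p_\nu\over p^2},\qquad
 T_{\mu\nu}=T^{TT}_{\mu\nu}+{T\over n}\theta_{\mu\nu},
\end{equation}
where $h_{\mu\nu}$ and $T^{TT}_{\mu\nu}$ are transverse and traceless. The spin-2
equation is
\begin{equation}\label{tensor}
 h_{\mu\nu}''+nA'h_{\mu\nu}'-p^2h_{\mu\nu}=-M_P^{-n}T^{TT}_{\mu\nu}\delta(z).
\end{equation}
Let $B\equiv\chi'-\psi'$ and $\tau\equiv T/(nM_P^n)$. Using (\ref{bg1}) and
(\ref{bg2}), Eqs.~(\ref{E2}), (\ref{E3}) and (\ref{E4}) become, in this order,
\begin{gather}
 \psi'=A'\rho,\label{a}\\
 A'B+U\rho=p^2\psi,\label{b}\\
 \rho'+\left[(n-1)A'+U'/U\right]\rho=B.\label{c}
\end{gather}
The $p_\mu p_\nu$ component of (\ref{E1}) reads
$n(\psi''+nA'\psi')=nA'\rho'-Ve^{2A}\rho$, and it follows from (\ref{a}). With its
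help the $\theta_{\mu\nu}$ component becomes
\begin{equation}\label{d}
 B'+nA'B=p^2\left[(n-1)\psi+\rho\right]+\tau\delta(z).
\end{equation}

Now set $F\equiv u^{1-n}U\rho$. Then (\ref{c}) says that $B=u^{n-1}F'/U$. Eliminating
$\psi$ from (\ref{d}) by means of (\ref{b}), we get
\begin{equation}\label{master}
 \left({u^{n-2}\over U}F'\right)'-u^{n-2}\left(n-1+{p^2\over U}\right)F=\tau\delta(z).
\end{equation}
Conversely, given a continuous solution $F$, define $\rho$ and $B$ as above, $\psi$ by
(\ref{b}), and $\chi$ by integrating $B+\psi'$. Then (\ref{c}) and (\ref{d}) hold.
Differentiating (\ref{b}) gives
\begin{equation}
 p^2\psi'=A'\left[B'+A'B-(n-1)U\rho\right]=p^2A'\rho+\tau A'\delta(z).
\end{equation}
Since $A'(0)=0$, Eq.~(\ref{a}) holds as well. Thus (\ref{master}) is equivalent to the
whole scalar system, whatever the value of $T$.

Without the source, (\ref{master}) is the known equation for the scalar modes
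\cite{Gio,KKS}. It is a Sturm-Liouville problem with the norm
\begin{equation}\label{norm}
 \int dz\,{u^{n-2}\over U}F^2={4\over n^2}\int dz\,e^{nA}(\phi')^2\rho^2 .
\end{equation}
In \cite{KL} the measure $e^{DA}$ was used instead, and the mode operator is not
symmetric with respect to it. This is why $\rho$ was set to zero there, which in turn
forced $T=0$. Our boundary condition is that (\ref{norm}) be finite.

\subsection{The Associated String}

Consider $z\geq0$, and write $k$ for $k_+$. The other side is treated by reflection.
Define
\begin{equation}
 J(z)\equiv u^{n-1}\int_z^\infty{dz_1\over u^n},\qquad
 F_0\equiv u^{1-n}\left[1-(n-1)sJ\right],\qquad I_+\equiv J(0).
\end{equation}
Since $s(z)<s(z_1)<k$ for $z_1>z$, we have
\begin{equation}\label{Jrange}
 {1\over(n-1)k}<J<{1\over(n-1)s}.
\end{equation}
So $F_0$ is positive, $F_0(0)=1$, and $F_0\to0$ at infinity. Differentiation gives
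\begin{equation}\label{Jeq}
 J'=-u^{n-2}F_0,\qquad {u^{n-2}\over U}F_0'=-(n-1)J.
\end{equation}
Hence $F_0$ solves the homogeneous equation (\ref{master}) at $p^2=0$.

Next, introduce a coordinate $t$ and a mass function $\M$, with $\M=0$ at $t=0$:
\begin{equation}\label{string}
 t\equiv{s\over F_0},\qquad
 d\M\equiv{u^{n-2}F_0^2\over U}\,dz=u^{n+1}F_0^2\,{ds\over\Omega^2}.
\end{equation}
By (\ref{Jeq}), $dt=U\,dz/(u^{n-2}F_0^2)$, and $t$ ranges over $[0,\infty)$. For
$F=F_0g$ the homogeneous equation becomes
\begin{equation}\label{vib}
 g_{tt}=\lambda g\,{d\M\over dt},\qquad\lambda\equiv p^2,
\end{equation}
and the norm (\ref{norm}) becomes $\int g^2d\M$. This is the equation of a string
with unit tension and mass distribution $d\M$.

Eq.~(\ref{vib}) has a unique bounded solution with $g(0)=1$. It is positive and
decreasing, and
\begin{equation}\label{Z}
 Z_+(\lambda)\equiv-g_t(0)=\lambda\int g\,d\M .
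\end{equation}
This solution has finite norm, as $g^2\leq g$. Any independent solution grows at least
linearly in $t$, and has infinite norm. Indeed,
$\int t^2d\M=\int u^{n-1}s^2dz/s'$ diverges by the Cauchy-Schwarz inequality, because
$\int s'dz=k$ is finite. For the admissible solution we therefore have
\begin{equation}\label{Yplus}
 -{u^{n-2}F'\over UF}\bigg|_{z=0+}=(n-1)I_++Z_+(p^2).
\end{equation}

We will need three classical facts. A general string is a non-decreasing,
right-continuous function $\M:[0,\infty)\to[0,\infty]$. Let $\M$ be finite for $t<L$
and infinite for $t>L$, where $0\leq L\leq\infty$. For $\lambda>0$ define $Z$ by
\begin{equation}\label{Zdef}
 {1\over Z(\lambda)}=\int_0^L{dt\over f^2},\qquad
 f(t)=1+\lambda\int_{[0,t]}(t-t_1)f(t_1)\,d\M(t_1).
\end{equation}
This agrees with (\ref{Z}), since there $g\propto f\int_t^\infty dt_1/f^2$. Let
${\cal C}$ be the cone of complete Bernstein functions. These are the functions
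$a+b\lambda+\int_{(0,\infty)}\lambda\,d\nu(w)/(\lambda+w)$ with $a,b\geq0$, $\nu\geq0$
and $\int d\nu/(1+w)<\infty$.
\begin{enumerate}
\item[(i)] The map $\M\mapsto Z$ is a bijection from strings onto
${\cal C}\cup\{\infty\}$ (Krein's theorem \cite{KW,SSV}).
\item[(ii)] We have $\M_j\to\M$ at every continuity point $t>0$ of $\M$ if and only if
$Z_j(\lambda)\to Z(\lambda)$ for every $\lambda>0$ \cite{Kas,KW}.
\item[(iii)] A non-zero function lies in ${\cal C}$ if and only if its reciprocal is a
Stieltjes function, $a+\int_{[0,\infty)}d\nu(w)/(\lambda+w)$ with $a\geq0$ and
$\nu\geq0$ \cite{SSV}.
\end{enumerate}

It follows that, for any constant $c>0$, the relation
\begin{equation}\label{sigma}
 S(\lambda)\equiv{Z(\lambda)\over c+Z(\lambda)}
 =\int_{[0,\infty]}{\lambda\over\lambda+m^2}\,d\sigma(m^2)
\end{equation}
is a bijection between ${\cal C}\cup\{\infty\}$ and the probability measures $\sigma$
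on $[0,\infty]$. Indeed, if $Z\in{\cal C}$, then by (iii) $1-S=c/(c+Z)$ is a Stieltjes
function bounded by 1. We take $d\sigma=d\nu/m^2$, put the weight $a$ at infinity, and
put the remaining weight at zero. Conversely, given $\sigma\neq\delta_0$, the function
$c/(1-S)$ lies in ${\cal C}$ by (iii). Its constant term is at least $c$, so
$Z\in{\cal C}$. The case $Z=\infty$ corresponds to $\sigma=\delta_0$.

\section{Coupling to Non-conformal Matter}

Let us now compute the field of the source. The normalizable solution of
(\ref{tensor}) has $h_{\mu\nu}(0)=M_P^{-n}T^{TT}_{\mu\nu}/Y$, where
\begin{equation}\label{Y}
 Y(p)=\min_{h(0)=1}\int_{-\infty}^\infty dz\,u^{-n}\left[(h')^2+p^2h^2\right].
\end{equation}
For the scalar part set
\begin{equation}
 I\equiv I_++I_-=\int_{-\infty}^\infty dz\,e^{nA},\qquad c\equiv(n-1)I,\qquad
 Z\equiv Z_++Z_-\in{\cal C}.
\end{equation}
Eqs.~(\ref{master}) and (\ref{Yplus}) give $F(0)=-\tau/(c+Z)$, and (\ref{b}) gives
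$\psi(0)=F(0)/p^2$.

Let $\widetilde T_{\mu\nu}$ be a second conserved source. The exchange amplitude
${\cal A}\equiv M_P^n\widetilde T^{\mu\nu}H_{\mu\nu}(0)$ is gauge invariant because
$A'(0)=0$. Using (\ref{sigma}), we obtain
\begin{equation}\label{amp}
 {\cal A}={\widetilde T^{\mu\nu}T_{\mu\nu}-\widetilde TT/n\over Y(p)}
 -{\widetilde TT\over n(n-1)I}\left[{1\over p^2}
 -\int{d\sigma(m^2)\over p^2+m^2}\right].
\end{equation}
The first term in the square brackets has the form of the brane bending term of
\cite{GT}. The second is the exchange of scalars with positive norm and non-negative
mass squared.

For a smooth wall the string has infinite length and positive density. Then
(\ref{Zdef}) shows that $Z\to0$ as $\lambda\to0$, and $Z\to\infty$ as
$\lambda\to\infty$. Hence $\sigma$ has no weight at $m^2=0$ or at $m^2=\infty$. At small
$p$ we have $Y\sim Ip^2$, and (\ref{amp}) reduces to the Einstein form
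$[\widetilde T^{\mu\nu}T_{\mu\nu}-\widetilde TT/(n-1)]/(Ip^2)$. In $D=5$ the scalars add
the following term to the potential between static masses $M_1$ and $M_2$:
\begin{equation}\label{force}
 -{G_NM_1M_2\over3r}\int e^{-mr}d\sigma(m^2),\qquad {1\over16\pi G_N}=M_P^3I .
\end{equation}

Thus, \emph{every conserved source couples consistently to the wall, and in five
dimensions the total strength of the scalar force is $1/3$ of Newton's for every
superpotential.}

The probe need not sit at the center. At a point $z_0$, where we now normalize $A=0$,
gauge invariance requires a direct coupling to $\phi$ \cite{KL}. It adds
$-\tau A'\delta(z-z_0)/U$ to the right-hand side of (\ref{c}). This does not make the
equation inconsistent. It says that $F$ jumps by $-\tau A'$, while $B$ jumps by $\tau$,
so that $\psi$ in (\ref{b}) is continuous. The construction above gives $B/F<0$ to the
right of $z_0$ and $B/F>0$ to the left, so these two conditions have a unique solution.
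In what follows we keep $z_0=0$.

\subsection{The $\delta$-function-like Limit and a Criterion for Continuity}

Consider a sequence of walls $\Omega_j$ with fixed $k_\pm$. We call it \emph{thin} if
$A_j(y)$ tends to the RS warp factor, which is $-k_\pm|y|$ for $\pm y>0$. The slope
$-A_y$ reaches the value $s$ at $y_j(s)=\int_0^sds_1/\Omega_j$. Since $A_j$ is concave,
thinness is equivalent to
\begin{equation}\label{L1}
 \int_K{ds\over\Omega_j}\to0\qquad\mbox{for every compact }K\subset(-k_-,k_+).
\end{equation}
By the RS amplitude we mean (\ref{amp}) with $u=1+k_\pm|z|$ and without the $\sigma$
term. For $k_+=k_-$ this is the result of \cite{GT}.

Let us first dispose of the spin-2 part. We again work on the side $z\geq0$. Fix
$s_0<k$. On $0\leq s\leq s_0$ we have $1\leq u_j\leq\exp[ky_j(s_0)]\to1$. Hence the
point $z_j$ at which $s=s_0$ tends to zero. Beyond this point
$u_j\geq1+s_0(z-z_j)$, while $u_j\leq1+kz$ everywhere. Therefore
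\begin{equation}
 1\leq{1+kz\over u_j(z)}\leq\max\left(1+kz_j,\,{k\over s_0}\right).
\end{equation}
Since $s_0$ is arbitrary, this ratio tends to 1 uniformly in $z$. By (\ref{Y}), the
ratio of $Y_j$ to its RS value then tends to 1, uniformly in $p$. Also
$I_{\pm,j}\to1/[(n-1)k_\pm]$, so that $c_j\to1/k_++1/k_-$.

Next, consider the string. The function $J_j$ decreases from $I_{+,j}$ to
$1/[(n-1)k]$, so it converges uniformly to the latter value. Consequently, uniformly on
compact subsets of $[0,k)$,
\begin{equation}
 u_j\to1,\qquad F_{0,j}\to1-{s\over k},\qquad t_j(s)\to t(s)\equiv{s\over1-s/k}.
\end{equation}
Eq.~(\ref{string}) now gives, for each $s<k$,
\begin{equation}\label{N}
 \M_j(t_j(s))=[1+o(1)]\,N_j(s),\qquad
 N_j(s)\equiv\int_0^s\left(1-{s_1\over k}\right)^2{ds_1\over\Omega_j^2}.
\end{equation}
All these functions are monotonic, and $t(s)$ maps $[0,k)$ homeomorphically onto
$[0,\infty)$. So $\M_j$ converges to a string $\M$ at its continuity points if and only
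if $N_j$ converges in the same sense to $N(s)\equiv\M(t(s))$. By (ii), this is also
equivalent to the convergence of $Z_{+,j}$ to the function $Z$ of that string.

The amplitude tends to the RS one precisely when $S_j\to0$. As $Z_{\pm,j}\geq0$, this
means that both limiting strings have zero mass.

Thus, \emph{for a thin sequence the amplitude tends to the RS amplitude, for all
conserved sources and all $p^2>0$, if and only if}
\begin{equation}\label{L2}
 \int_K{ds\over\Omega_j^2}\to0\qquad\mbox{for every compact }K\subset(-k_-,k_+).
\end{equation}

One important case is automatic. Suppose that each $\Omega_j$ increases up to a single
maximum and then decreases. Then $1/\Omega_j(s)$ does not exceed any of the values of
$1/\Omega_j$ on at least one side of $s$. Hence (\ref{L1}) implies locally uniform
convergence, and (\ref{L2}) follows. A discontinuity therefore requires a wall with
internal structure.

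\begin{center}{\em The Cubic Superpotential}\end{center}

The limit considered in \cite{KL} is $m_*\to\infty$ at fixed $k$ in (\ref{cubic}). Since
$\widehat\Omega\equiv\Omega/m_*$ is a fixed function of $s$, both (\ref{L1}) and
(\ref{L2}) hold, and there is no discontinuity at any fixed momentum. The convergence is
not uniform in $p$, because $S\to1$ as $p\to\infty$ for every smooth wall.

We can also find the crossover. Put $p^2=m_*^2\lambda$, which amounts to multiplying the
mass of the string by $m_*^2$. By (\ref{N}) the rescaled strings converge. For
$F=(1-s/k)g$ the limiting equation is $F_{ss}=\lambda F/\widehat\Omega^2$. With
$v=\tanh w$ it reads $(\cosh^4\!w\,F_w)_w=\lambda\cosh^4\!w\,F$. The solution with
bounded $g$ is
\begin{equation}
 F={e^{-\kappa w}(\kappa+\tanh w)\over\cosh^2w},\qquad\kappa\equiv\sqrt{\lambda+4}.
\end{equation}
Hence $1/k+Z_\pm=-(F_s/F)|_{s=0}=2(\lambda+3)/(3k\kappa)$. At fixed $p/m_*$ we obtain
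\begin{equation}
 1-S\to{3m_*\sqrt{p^2+4m_*^2}\over2(p^2+3m_*^2)} .
\end{equation}
The pole corresponds to a weight $1/2$ at $m^2=3m_*^2$. This is the shape mode of the
flat space kink, which in \cite{KL} was thought to be removed by the Higgs mechanism. In
the thin limit it carries half of the scalar force.

\subsection{All Possible Discontinuities}

The probability measures on $[0,\infty]$ form a weakly compact set, and $S$ determines
$\sigma$. Every thin sequence therefore has a subsequence along which $\sigma_j$
converges, and (\ref{amp}) converges with it. Let us show that the limit is unrestricted.

Take any probability measure $\sigma$ on $[0,\infty]$. Define $Z$ by (\ref{sigma}) with
$c=1/k_++1/k_-$. By (i) there is a string $\M$ whose function is $Z/2$. We use this
string on both sides of the wall, which gives two non-decreasing functions $N_\pm$ on
$[0,k_\pm)$.

Sample $\min(N_\pm,j)$ on a grid of spacing $k_\pm/j$. This gives step functions that
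converge to $N_\pm$ at its continuity points as $j\to\infty$. For each $j$ they have
finitely many jumps $a_i\geq0$, at points $s_i\neq0$ of $(-k_-,k_+)$. Let $b_\epsilon$ be
a smooth non-negative function with unit integral, supported in
$[-\epsilon/2,\epsilon/2]$. Define
\begin{equation}\label{construct}
 {1\over\Omega_j^2}\equiv{\epsilon^2\over(k_+-s)^2(k_-+s)^2}
 +\sum_i{a_i\,b_\epsilon(s-s_i)\over(1-|s|/k_\pm)^2},
\end{equation}
where the sign in the last term is that of $s_i$. For small $\epsilon$ the function
$\Omega_j$ is smooth and positive, with simple zeros at the ends. It therefore defines a
smooth wall with non-degenerate vacua.

By the Cauchy-Schwarz inequality, $\int\sqrt{b_\epsilon}\,ds\leq\sqrt\epsilon$. So we can
choose $\epsilon=\epsilon_j\leq1/j$ so small that the square root of the sum in
(\ref{construct}) has integral at most $1/j$. The first term contributes $O(\epsilon_j)$
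to (\ref{L1}), and hence the sequence is thin. On the other hand, up to
$O(\epsilon_j^2)$, the value $N_j(s)$ lies between the values of the $j$-th step function
at $s\pm\epsilon_j$. Therefore $N_j$ converges to $N_\pm$ on the respective sides. It
follows that $Z_{\pm,j}\to Z/2$, and $\sigma_j\to\sigma$. If $k_+=k_-$ and $b_\epsilon$
is even, these walls are symmetric.

Thus, \emph{the limits of the amplitude along thin sequences are exactly the expressions
(\ref{amp}) with the RS values of $Y$ and $I$, and with $\sigma$ an arbitrary probability
measure on $[0,\infty]$.} Weight at infinity represents scalars that have decoupled, and
the RS model is the case $\sigma=\delta_\infty$.

For symmetric walls $Z=2Z_+$, so (i) and (ii) give more. \emph{The amplitude converges if
and only if $N_j$ does, and the limits $N$ and $\sigma$ determine each other.}

\begin{center}{\em The Quintic Superpotential}\end{center}

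A discontinuity occurs already for (\ref{quintic}). Let $\eta\to0$ at fixed $k$. For fixed
$s\in(0,k)$ the corresponding $v$ stays away from 0 and 1, and the integrals are dominated
by $v=O(\eta)$:
\begin{equation}
 \int_0^s{ds_1\over\Omega}=d\int_0^v{dv_1\over P}\sim{\pi d\over2\eta},\qquad
 \int_0^s{ds_1\over\Omega^2}={w_1d^2\over k}\int_0^v{dv_1\over P^3}
 \sim{\pi d^2\over40k\eta^5}.
\end{equation}
Choose any $m_0>0$, and set $d^2=40\eta^5/(\pi m_0^2)$. The thickness then vanishes as
$\eta^{3/2}$, while each string tends to a point mass $1/(km_0^2)$ at the origin. For this
string (\ref{Zdef}) gives $Z_\pm=p^2/(km_0^2)$, so that
\begin{equation}
 S\to{p^2\over p^2+m_0^2}.
\end{equation}
In $D=5$ the limit has the RS metric, and the RS potential plus the term
$-G_NM_1M_2e^{-m_0r}/(3r)$. If instead $d/\eta\to0$ and $d^2/\eta^5\to\infty$, the
surviving scalar is massless.

\subsection{An Optimal Bound on the Scalar Masses}

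We now return to walls of arbitrary thickness, and take $D=5$ and $k_\pm=k=1/\ell$. No
reflection symmetry is assumed. The four-dimensional Planck mass is given by
$M_4^2=M_P^3I$. Its ratio to the RS value is measured by
\begin{equation}
 q\equiv{M_4^2\over M_P^3\ell}={I\over\ell},
\end{equation}
and $q>1$ by (\ref{Jrange}).

In (\ref{Z}) we have $1-Z_+t\leq g\leq1$, and $Z_+\to0$ as $\lambda\to0$. By Fatou's
lemma, $Z_+/\lambda$ tends to the total mass $\M_+$ of the string. Then (\ref{sigma})
gives
\begin{equation}\label{moment}
 \langle m^{-2}\rangle\equiv\int{d\sigma\over m^2}={\M_++\M_-\over2I}.
\end{equation}
Let us regard $J$ as a function of $s$. For $n=3$ we have $J'=-uF_0$ and $s'=uU$. Hence
(\ref{string}) and (\ref{Jeq}) become
\begin{equation}\label{Dir}
 \M_+=\int_0^kJ_s^2\,ds,\qquad\Omega J_s=2sJ-1 .
\end{equation}
Moreover, $J=I_+$ at $s=0$, $J=\ell/2$ at $s=k$, and $J\leq1/(2s)$ in between. Minimizing
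$\M_+$ under these conditions is an obstacle problem.

Define $J_*$ as follows. If $I_+\leq\ell$, it is the linear function with the same end
values as $J$. If $I_+\geq\ell$, let
\begin{equation}
 J_*=I_+-{I_+^2s\over2}\quad\mbox{for } s\leq{1\over I_+},\qquad
 J_*={1\over2s}\quad\mbox{for } s\geq{1\over I_+}.
\end{equation}
In both cases $J_*$ is convex and continuously differentiable, and $J_*\leq1/(2s)$. Its
second derivative is non-zero only where $J_*=1/(2s)\geq J$. Therefore
\begin{equation}
 \int_0^k\left(J_s^2-J_{*s}^2\right)ds\geq2\int_0^kJ_{*s}(J-J_*)_s\,ds
 =2\int_0^kJ_{*ss}(J_*-J)\,ds\geq0 .
\end{equation}
Evaluating the integral of $J_{*s}^2$, we find $\M_+\geq{\cal B}(I_+)$, where
\begin{equation}
 {\cal B}(x)\equiv\ell\left(x-{\ell\over2}\right)^2\quad\mbox{for } x\leq\ell,\qquad
 {\cal B}(x)\equiv{x^3\over3}-{\ell^3\over12}\quad\mbox{for } x\geq\ell .
\end{equation}
The function ${\cal B}$ is convex, so $\M_++\M_-\geq2{\cal B}(I/2)$. By (\ref{moment}),
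\emph{every such wall obeys}
\begin{equation}\label{bound}
 \langle m^{-2}\rangle\geq\ell^2\times
 \begin{cases}
 \dfrac{(q-1)^2}{4q}, & 1<q\leq2,\\[3mm]
 \dfrac{q^3-2}{24q}, & q\geq2 .
 \end{cases}
\end{equation}

Let us check that this bound is optimal. Given $q>1$, take $I_+=q\ell/2$, and set
\begin{equation}
 J_\epsilon\equiv J_*-\epsilon(k-s),\qquad
 \Omega_\epsilon\equiv{2sJ_\epsilon-1\over\partial_sJ_\epsilon}.
\end{equation}
For small $\epsilon>0$ the function $J_\epsilon$ is strictly decreasing, and it lies
strictly below $1/(2s)$ for $s<k$. So $\Omega_\epsilon$ is positive and continuous on
$[0,k)$. It is smooth near $s=k$, and it has a simple zero there because
$J_{*s}(k)\geq-1/(2k^2)$. Its even extension has at most three corners, which we round
off by a uniformly small change. This defines a smooth symmetric wall.

The function $J$ of this wall is the unique bounded solution of the linear equation in
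(\ref{Dir}), since the homogeneous solution $u^2$ is unbounded. Hence $J$ equals
$J_\epsilon$ near $s=k$, and is as close to it as we wish in $C^1$ elsewhere. Now let
$\epsilon\to0$. Then $I/\ell$ tends to $q$, and $\langle m^{-2}\rangle$ tends to the
right-hand side of (\ref{bound}). Thus \emph{every point of the bounding curve is a limit
of smooth walls}.

The moment $\langle m^{-2}\rangle$ fixes the contact term that the scalars contribute to
(\ref{amp}) at low momentum. It is thus the analog of the $R^2$ coefficient found for
two-brane models in \cite{TM}. The cubic branch of ${\cal B}$ involves a difference of
cubed lengths, as do holographic central charges. In this respect it resembles the
inequality $\Delta a'\geq\Delta a$ discussed for renormalization group flows in
\cite{Anselmi}.

We close with a remark on the scope of these results. They concern the tree-level linear
response of a wall made of one scalar field, with the source strength taken to zero before
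the thickness. For walls with internal structure, the range of sources over which this
response is accurate may shrink in the thin limit. We have not addressed this non-linear
question, nor the quantum corrections discussed in \cite{KL}.

\end{document}
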